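\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\local}{\textsf{LOCAL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\par\noindent{\em Proof:}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newenvironment{algorithm}[1]{\begin{center}\rule{140mm}{0.3mm}\\\textsc{#1}\end{center}}
{\begin{center}\rule{140mm}{0.3mm}\end{center}}

\title{Deterministic local algorithms with crashes}
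\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nodes of a synchronous network must solve a local graph problem, and any number of them may crash while they do so. Without crashes, the basic problems of this kind have deterministic algorithms that take polylogarithmically many rounds. However, the known simulation of such algorithms under crashes can take a linear number of rounds, and for some problems this slowdown is unavoidable.

We show that the basic problems escape it. Maximal independent set, maximal matching and $(\deg+1)$-list coloring can be solved deterministically in $O(\log\Delta\log^2 n)$ rounds on all graphs, under any number of crashes. We also give a crash-tolerant algorithm for the Lov\'asz local lemma. It implies that every locally checkable labeling problem of fault-free randomized complexity $o(\log n)$ can be solved deterministically in $O(\log^6 n)$ rounds under crashes. The threshold $o(\log n)$ is sharp. Our main tool is a form of the method of conditional expectations in which the nodes do not have to agree on the objective function.
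\end{abstract}

\section{Introduction}

Picture a field of radio transmitters, each of which has to choose a frequency that its neighbors do not use. The transmitters settle this by exchanging messages. At any moment a battery may run out, possibly when only some of the neighbors have received the latest message. Can the remaining transmitters still finish quickly, without tossing coins?

This is a graph coloring problem in the \local{} model~\cite{Linial}. In this model the network is a graph with at most $n$ nodes and maximum degree at most $\Delta$, and the cost of an algorithm is its number of communication rounds. Coloring, maximal independent set (MIS), maximal matching and the Lov\'asz local lemma are the central problems of the area. For decades it was open whether they all admit deterministic algorithms with polylogarithmically many rounds. Rozho\v{n} and Ghaffari~\cite{RG} showed that they do when nothing fails.

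Ghinea, Kuhn, Liu-Zhang and Parsaeian~\cite{GKLP} recently studied the \local{} model with crash failures. A crash can leave two adjacent nodes with different pictures of their surroundings. Their approach is to make the pictures of radius $R$ consistent and then to run a fault-free algorithm on them. This takes $O(\min\{n,(\Delta-1)^R,R\Delta f\})$ rounds for at most $f$ crashes, and they prove that it can require $\Omega(n)$ rounds already for $R=3$ and $f=1$. The obstacle is not specific to this approach. They exhibit a locally checkable labeling (LCL) problem on graphs of degree at most five whose complexity jumps from $\Theta(\log n)$ to $\Theta(n)$. On the positive side, they show that LCLs of complexity $O(\log^* n)$ keep their complexity, and so does sinkless orientation.

The central problems are thus left in doubt. Do they stay polylogarithmic when nodes crash, or do they become global? To our knowledge, no deterministic algorithm with $n^{o(1)}$ rounds was known for any of them under arbitrarily many crashes, except on graphs of small degree for coloring, MIS and matching, and in special cases for the local lemma. In this paper we show that they stay polylogarithmic.

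\paragraph*{Contributions.}
We do not try to make the pictures consistent. What a node sees during a few rounds lies between what is intact at the end of these rounds and what was intact at their start, and we show that this is enough for derandomization. We proceed in three steps.
\begin{enumerate}
\item We give a procedure that fixes many random signs in parallel, and barely increases a sum of nonnegative terms, although the nodes disagree about which terms are present (Theorem~\ref{thm:sign}).
\item We use it to solve $(\deg+1)$-list coloring, MIS and maximal matching in $O(\log\Delta\log^2 n)$ rounds on arbitrary graphs (Section~\ref{sec:symmetry}).
\item We use it to solve the local lemma under the criterion $1200\,p(d+1)^5\le 1$ (Theorem~\ref{thm:lll}). Every surviving node avoids its bad event, even next to a crash. For events of bounded size and bounded dependency, this takes $O(\log^6 n)$ rounds.
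\end{enumerate}
As a consequence, every LCL of fault-free randomized complexity $o(\log n)$ has deterministic crash-tolerant complexity $O(\log^6 n)$ (Theorem~\ref{thm:lcl}). By the example of~\cite{GKLP}, this becomes false if $o(\log n)$ is replaced by $O(\log n)$.

The three steps above work against an adversary that may delete arbitrary messages. They cannot be extended to Byzantine nodes: Appendix~\ref{sec:byz} shows that deterministic MIS then needs polynomially many rounds. We have not tried to optimize the exponents, and our messages are unbounded in size, as the \local{} model allows.

\paragraph*{Related work.}
Without faults, the general route to deterministic algorithms is network decomposition~\cite{RG}, and MIS is known to take $\tilde O(\log^{5/3} n)$ rounds~\cite{GG}. On this route, a cluster gathers its part of the problem and agrees on a solution. Under crashes, agreement can take time linear in the size of the cluster.

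We follow the other route, local rounding, developed by Fischer~\cite{Fischer}, Harris~\cite{Harris}, Ghaffari and Kuhn~\cite{GK}, and Faour et al.~\cite{FGGKR}. We take from~\cite{GK,FGGKR} the idea of rounding along a weighted defective coloring, and the objective functions for coloring and MIS, the latter going back to~\cite{Luby,ABI}. The defective coloring itself combines the constructions of~\cite{Kuhn,KS,BEG}. These works assume that all nodes know the terms that concern them. Our contribution here is the analysis under inconsistent views.

For the local lemma we use the freezing technique of Beck~\cite{Beck}, Alon~\cite{Alon}, and Molloy and Reed~\cite{MR}, which Fischer and Ghaffari~\cite{FG} brought to the \local{} model. The passage from LCLs to the local lemma is due to Chang and Pettie~\cite{CP}. The new difficulties are that the freezing process must be derandomized while links fail, and that a variable can split into copies that can no longer communicate.

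Other fault models have been considered for local problems. Self-stabilizing algorithms recover once faults have stopped~\cite{LSW}. Randomized algorithms maintain colorings and independent sets in highly dynamic networks~\cite{BKM}, and wait-free coloring has been studied with shared registers~\cite{BFLOR}. On a complete graph, crash-tolerant coloring is the renaming problem, for which logarithmically many rounds suffice~\cite{CHT}.

\section{Preliminaries for Local Computation with Failures}

\paragraph*{Networks.}
The network is a graph $G$ with at most $n$ nodes and maximum degree at most $\Delta\ge2$. Its edges are called \emph{links}. The nodes have distinct identifiers of $O(\log n)$ bits. Each node knows $n$, $\Delta$, its input, its identifier and those of its neighbors. In each round it sends a message to each neighbor. Message sizes and local computation are unrestricted. \emph{Time $t$} is the end of round $t$. In our algorithms all nodes run for the same, predetermined number of rounds.

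\paragraph*{Crashes.}
We use the definitions of~\cite{GKLP}. A node that crashes delivers an arbitrary subset of its messages in the round of its crash, and none afterwards. The other nodes are \emph{surviving}. A problem is \emph{locally checkable} with radius $\ell$ if a solution is valid exactly when a constraint holds on the induced radius-$\ell$ neighborhood of every node. It is an \emph{LCL} if the degree, the radius, the label sets and the constraint are fixed. An algorithm is \emph{crash-tolerant} if, for any number of crashes, the constraint holds at every node whose radius-$\ell$ neighborhood in $G$ contains no crashed node.

\paragraph*{Lost messages.}
It is convenient to face a stronger adversary, which stops no node but may delete any messages it likes. We adopt the following convention. In every round, a node sends a message, possibly empty, on every link that it has not \emph{closed}. It closes a link as soon as a message fails to arrive on it. From then on it neither sends nor accepts messages on that link.

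Let $G_t$ be the spanning subgraph of $G$ formed by the links on which both messages were accepted in each of the first $t$ rounds. Thus $G=G_0\supseteq G_1\supseteq\cdots$. A link is \emph{reliable} if it belongs to all these graphs. If a link is not in $G_t$, then one of its ends has closed it by time $t$. This gives the following fact, which we use throughout.

\begin{obs}\label{obs:link}
If a link is in $G_{t+1}$, both messages on it are accepted in round $t+1$. If some message on a link is accepted in round $t+1$, the link is in $G_t$.
\end{obs}

The surviving nodes cannot tell a crashed node from a running node whose messages are deleted. So an execution with crashes is a special case of this model, in which \emph{every link between two surviving nodes is reliable}.

\paragraph*{Flooding.}
The \emph{record} of a node is everything it knows at a given time. To \emph{flood} is to forward, in each round, all the records one has. Small sets of nodes can reach agreement by flooding; see~\cite{FNP,GKLP}. We recall the argument.

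\begin{lemma}\label{lem:flood}
Let $X$ be a set of nodes such that every component of $G_t[X]$ has at most $m$ nodes. Suppose that the nodes of $X$ flood their records among themselves in rounds $t+1,\dots,t+m$. Then a node only obtains records from its component of $G_t[X]$, and all nodes of a component of $G_{t+m}[X]$ end with the same set of records.
\end{lemma}

\begin{proof}
The first claim follows from Observation~\ref{obs:link}. Suppose that $v$ first obtains some record in round $t+j$, with $j\ge2$, from a neighbor $w$. Then $vw\in G_{t+j-1}$, so $v$ also accepted the previous message of $w$. Hence $w$ first obtained the record in round $t+j-1$. Going back in this way, we find $j+1$ distinct nodes in one component of $G_t[X]$, so $j<m$. Nobody learns anything in the last round, and therefore the two ends of a link of $G_{t+m}[X]$ have the same records.
\end{proof}

\paragraph*{Earlier results.}
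We need the symmetric local lemma, and in Section~\ref{sec:lcl} the consistent neighborhoods of~\cite{GKLP} for a constant radius.

\begin{theorem}[Lov\'asz local lemma, see \cite{AS}]\label{thm:classical}
Consider finitely many events determined by independent random variables. If each has probability at most $1/(\ee(d+1))$ and shares variables with at most $d$ others, then with positive probability none of them holds.
\end{theorem}

\begin{theorem}[Theorem 3 of \cite{GKLP}]\label{thm:cn}
For fixed $\Delta$ and $R$, there is a deterministic algorithm with $O(1)$ rounds that has the following guarantee under any number of crashes. Every surviving node $v$ outputs a labeled subgraph $H_v\ni v$ of its radius-$R$ neighborhood. If $v$ and $w$ are adjacent and surviving, then $H_v$ and $H_w$ contain the link $vw$, and they agree on the subgraph induced by the nodes within distance $R-1$ of $v$ or $w$, distances being measured in each view.
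\end{theorem}

By induction along the path, if $v$ and $y$ are joined by a path of length $j<R$ through surviving nodes, then $H_v$ contains this path, and $H_v$ and $H_y$ have the same induced ball of radius $R-j$ around $y$.

\section{Rounding with Inconsistent Views}\label{sec:rounding}

In this section we derandomize a sum of local terms while links fail. A term whose nodes have been separated no longer matters. However, its nodes learn about the separation at different times.

\subsection{Visibility condition}

\paragraph*{Motivating example.}
In the method of conditional expectations, each variable takes a value that does not increase the sum of the terms containing it. Suppose that a term contains two variables, and that only the first of them is still aware of it. The second variable may make this term very large. The first then sacrifices other terms in order to reduce it. If this could go on for many steps, we would lose control of the terms that matter. We therefore make the nodes check every term again at every step. A term can then be disputed during one step only.

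\begin{definition}\label{def:term}
A \emph{term} $\tau$ of radius $r\ge1$ has a set of nodes, called its \emph{sites}, and a bound $r_\tau(x,y)\le r$ for each pair of sites. It may carry further data. It is \emph{alive} at time $t$ if $\dist_{G_t}(x,y)\le r_\tau(x,y)$ for all sites $x,y$. A finite family of terms is \emph{local} if, for each set $Z$ of nodes, the terms with site set $Z$ and their data are determined by the records of the nodes of $Z$. We write $A_t$ for the set of terms of the family that are alive at time $t$.
\end{definition}

The sets $A_t$ decrease with $t$. The nodes approximate them by a \emph{phase} of radius $r$, which lasts from time $t$ to time $t'=t+2r+1$. In its first round, each node lists the links on which it accepts a message. Then, for $2r$ rounds, the nodes flood these lists together with their records at time $t$. The \emph{picture} of $v$ is the graph formed by the nodes whose lists $v$ has, and by the listed links between them. A site $v$ of $\tau$ \emph{sees} $\tau$ if all sites of $\tau$ are in its picture and satisfy their distance bounds there. In that case $v$ knows the records of all the sites, and so it knows $\tau$.

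\begin{lemma}\label{lem:see}
The picture of $v$ is a subgraph of $G_t$, and it contains the induced ball of radius $2r$ around $v$ in $G_{t'}$. Consequently, if $v$ is a site of $\tau$,
\begin{equation}\label{eq:sandwich}
\tau\in A_{t'}\ \Longrightarrow\ v\text{ sees }\tau\ \Longrightarrow\ \tau\in A_t .
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from Observation~\ref{obs:link}. If $\tau\in A_{t'}$, then the shortest paths of $G_{t'}$ between its sites stay within distance $2r$ of $v$.
\end{proof}

In particular, a term that a node sees in some phase was seen by all its sites in all earlier phases.

\subsection{Sign selection}

Suppose that the nodes hold \emph{variables}, with distinct names in $\{0,\dots,N-1\}$, where $N\ge2$ is known. Each term $\tau$ carries a set $S_\tau$ of variables held by its sites, and a multilinear polynomial $g_\tau$ in these variables. For distinct $i,j\in S_\tau$, we set
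\[
h_\tau(i,j)=\max_{z\in[-1,1]^{S_\tau}}|\partial_i\partial_j g_\tau(z)|,
\qquad\text{and}\qquad
h_\tau=\sum_{\{i,j\}\subseteq S_\tau}h_\tau(i,j).
\]
Note that $g_\tau(0)$ is the expectation of $g_\tau$ for independent fair signs. We say that a variable $i\in S_\tau$ sees $\tau$ if its holder does.

\begin{theorem}\label{thm:sign}
Consider at time $t$ a local family of terms of radius $r$, such that each $g_\tau$ is nonnegative on $[-1,1]^{S_\tau}$. Let $C\ge\log_2N$ be an integer. There is a deterministic algorithm that ends at time $t'=t+O(rC)$ and gives every variable $i$ a sign $\sigma_i\in\{-1,1\}$ such that, whatever messages are lost,
\[
\sum_{\tau\in A_{t'}}g_\tau(\sigma)\ \le\ \sum_{\tau\in A_t}\Bigl(g_\tau(0)+\frac{8h_\tau}{C}\Bigr).
\]
\end{theorem}

\begin{proof}
A \emph{conflict} is a term $\tau$ together with a pair $\{i,j\}\subseteq S_\tau$. Its weight is $h_\tau(i,j)$. Let $W=\sum_{\tau\in A_t}h_\tau$. We color the variables so that the monochromatic conflicts are light, and then treat the colors one at a time.

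\emph{First coloring.} Fix a prime $q_1\in[C^2,2C^2]$. The binary digits of the name of $i$ define a polynomial $P_i$ of degree less than $C$ over $\F_{q_1}$. Run one phase, and let $W_i$ be the total weight of the conflicts that involve $i$ in the terms it sees. By~\eqref{eq:sandwich}, $\sum_iW_i\le2W$. Two of the polynomials agree on fewer than $C$ points. So $i$ can choose $x_i\in\F_{q_1}$ such that the conflicts $(\tau,\{i,j\})$ that it sees with $P_j(x_i)=P_i(x_i)$ weigh at most $W_i/C$. Its \emph{first color} is $(x_i,P_i(x_i))$. In a term that is alive after this phase, a conflict between equal first colors is counted by both its variables. These conflicts therefore weigh at most $W/C$ in total.

\emph{Final coloring.} Fix a prime $q\in[2C,4C]$. There are at most $4C^4\le q^4$ first colors, so we can identify them with distinct monic polynomials of degree four over $\F_q$. Let $Q_i$ be the polynomial of $i$. Run one phase for each $x\in\F_q$. In phase $x$, the \emph{current color} of $j$ is its final color if it already has one, and $Q_j(x)$ otherwise. A variable $i$ without a final color computes the weight $\kappa_i(x)$ of the conflicts $(\tau,\{i,j\})$ that it sees, such that $Q_j\ne Q_i$ and the current color of $j$ is $Q_i(x)$. If $\kappa_i(x)\le7W_i/q$, it takes $Q_i(x)$ as its final color.

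Every conflict counted in $\kappa_i(x)$ was counted in $W_i$. It is counted for at most three values of $x$ before $j$ has a final color, and for at most four afterwards. Thus $\sum_x\kappa_i(x)\le7W_i$, and every variable gets a final color. Now take a conflict with equal final colors and different first colors, in a term that is alive after these phases. It was counted by the variable that took its color last, or by both in case of a tie. Such conflicts weigh at most $\sum_i7W_i/q\le7W/C$. Altogether, the conflicts with equal final colors in the terms that are still alive weigh at most $8W/C$.

\emph{Signs.} Run one phase for each final color. Consider the phase of color $c$, from time $u$ to time $u'$. Let $z$ be the vector of the signs chosen before it, with $z_i=0$ for the other variables. Each variable $i$ of color $c$ chooses $\sigma_i$ such that
\begin{equation}\label{eq:choice}
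\sigma_i\sum_{\tau\text{ seen by }i}\partial_ig_\tau(z)\le0 .
\end{equation}
Let $z'$ be the resulting vector. For $\tau\in A_u$, let $J_\tau$ be the set of variables of color $c$ that see $\tau$ in this phase. Let $z^\tau$ be obtained from $z$ by updating \emph{only} the variables of $J_\tau$. Changing them one by one and using multilinearity, we get
\[
g_\tau(z^\tau)\le g_\tau(z)+\sum_{i\in J_\tau}\sigma_i\,\partial_ig_\tau(z)+\sum_{\{i,j\}\subseteq J_\tau}h_\tau(i,j).
\]
We sum this over $\tau\in A_u$. Every term that is seen belongs to $A_u$, so the linear parts add up to the sum of the left sides of~\eqref{eq:choice}, which is at most zero. If $\tau\in A_{u'}$, then all its variables see it, and $g_\tau(z^\tau)=g_\tau(z')$. For the other terms, $g_\tau(z^\tau)\ge0$. Hence
\[
\sum_{\tau\in A_{u'}}g_\tau(z')\le\sum_{\tau\in A_u}g_\tau(z)+\sum_{\tau\in A_u}\ \sum_{\{i,j\}\subseteq J_\tau}h_\tau(i,j).
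\]
Over all colors, the last sums add up to at most $8W/C$. We have used $1+2q=O(C)$ phases.
\end{proof}

\subsection{Quadratic terms}

Suppose now that each node $u$ has a random label $X_u$, which is a function of $b$ private fair bits. A \emph{quadratic term} carries a function $f_\tau$ of the labels of its sites. It is given as a linear combination of the constant $1$, of indicators $\ind{X_u=a}$, and of products $\ind{X_u=a}\ind{X_v=a'}$ with $u\ne v$. Let $\bar f_\tau$ be obtained by keeping only the products and replacing their coefficients by their absolute values.

\begin{corollary}\label{cor:round}
Consider at time $t$ a local family of quadratic terms of radius $r$ with all $f_\tau\ge0$, and let $0<\eps\le1$. By time $t'=t+O(rb(b/\eps+\log n))$, the nodes can fix their labels deterministically so that
\[
\sum_{\tau\in A_{t'}}f_\tau\le\sum_{\tau\in A_t}\bigl(\E f_\tau+\eps\,\E\bar f_\tau\bigr).
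\]
\end{corollary}

\begin{proof}
For $l=1,\dots,b$, we fix the $l$-th bit of every node, viewed as a sign. Let $\E_l$ denote the expectation given the first $l$ bits of all nodes, and let $\eps_l=\eps(1-l/b)$. At step $l$, let $g_\tau(\sigma)$ be the multilinear extension of $\E_l[f_\tau+\eps_l\bar f_\tau]$ as a function of the $l$-th bits. It is nonnegative at the vertices of the cube, hence on the cube.

Let $p_u(a)$ be the probability of $X_u=a$ given the first $l-1$ bits. Given also the $l$-th bit, this probability is $p_u(a)+\sigma_u\delta_u(a)$, where $|\delta_u(a)|\le p_u(a)$. Therefore $h_\tau\le2\E_{l-1}\bar f_\tau$. With $C=\lceil16b/\eps+\log_2N\rceil$, we get
\[
g_\tau(0)+8h_\tau/C\le\E_{l-1}[f_\tau+\eps_{l-1}\bar f_\tau].
\]
By Theorem~\ref{thm:sign}, the sum of $\E_l[f_\tau+\eps_l\bar f_\tau]$ over the terms alive after step $l$ does not increase with $l$. It remains to compare $l=0$ and $l=b$.
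\end{proof}

\section{Symmetry Breaking}\label{sec:symmetry}

We now apply Corollary~\ref{cor:round} on graphs of arbitrary degree. Links between surviving nodes are reliable, so each guarantee below implies crash tolerance with checking radius one.

\subsection{Coloring}

\begin{theorem}\label{thm:color}
Suppose that each node $v$ has a list of at least $\deg(v)+1$ colors. In $O(\log\Delta\log^2n)$ rounds, every node can deterministically choose a color from its list so that no reliable link is monochromatic.
\end{theorem}

\begin{proof}
We describe one iteration. Let $U$ be the set of uncolored nodes. In the first round, every node announces its color, or that it has none. Let $d_v$ be the number of neighbors that $v\in U$ hears to be uncolored. At least $d_v+1$ colors of its list differ from all the colors it hears, and it selects $d_v+1$ of them. Its label $X_v$ is one of these, drawn as evenly as possible from $b=\lceil\log_2(8(\Delta+1))\rceil$ bits. Each color then has probability at most $\frac{9}{8(d_v+1)}$.

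For each pair $u,v\in U$ that heard each other, we create a term with sites $u,v$, distance bound $1$ and $f=\bar f=\ind{X_u=X_v}$. We have
\[
\E f\le\frac98\min\Bigl(\frac1{d_u+1},\frac1{d_v+1}\Bigr)\le\frac9{16}\Bigl(\frac1{d_u+1}+\frac1{d_v+1}\Bigr).
\]
A node $v$ is in at most $d_v$ terms, so the expectations add up to at most $\frac9{16}|U|$. We apply Corollary~\ref{cor:round} with $\eps=1/3$, ending at some time $t_1$. At most $\frac34|U|$ of the terms alive at time $t_1$ then have value $1$.

In round $t_1+1$ the nodes of $U$ exchange their labels. A node adopts its label as its color, unless it hears the same label from a neighbor with a larger identifier. In that case the link is in $G_{t_1}$, and it carries an alive term of value $1$. So at most $\frac34|U|$ nodes stay uncolored, and $O(\log n)$ iterations of $O(\log\Delta\log n)$ rounds suffice.

The ends of a reliable link hear each other in every round. If they are colored in the same iteration, their labels differ. Otherwise, the later one has excluded the color of the earlier one.
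\end{proof}

\subsection{Independent sets and matchings}

A node may crash just after joining the independent set. Its neighbors thus cannot be promised a surviving neighbor in the set, and the guarantee takes the following form.

\begin{theorem}\label{thm:mis}
In $O(\log\Delta\log^2n)$ rounds, the nodes can deterministically compute a set $I$ such that no reliable link has both ends in $I$, and every node outside $I$ has a neighbor in $I$ or a link that is not reliable.
\end{theorem}

\begin{proof}
Initially all nodes are \emph{undecided}. We describe an iteration that starts at time $t$. Let $U$ be the set of undecided nodes, and let $F$ be the set of links of $G_t[U]$.

\emph{Labels.} In round $t+1$ the nodes of $U$ announce themselves. Let $d_v$ be the number of announcements that $v\in U$ hears. The corresponding links are in $F$, so $\sum_vd_v\le2|F|$. In round $t+2$ the nodes of $U$ exchange the numbers $d_v$. Order them by $d_v$, breaking ties by identifier. Let $N^-(v)$ and $N^+(v)$ be the sets of smaller and of larger nodes of $U$ that $v$ hears in this round. These links are in $G_{t+1}$, so they were counted at both ends in round $t+1$.

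If $d_u=0$, set $X_u=1$. Otherwise let $X_u\in\{0,1\}$ have mean $p_u$, the power of two in $(\frac1{32d_u},\frac1{16d_u}]$. This needs $b=O(\log\Delta)$ bits. Note that $\sum_{w\in N^+(u)}p_w\le\frac1{16}$.

\emph{Terms.} Call $v$ \emph{good} if $|N^-(v)|\ge d_v/3>0$. In this case $\sum_{u\in N^-(v)}p_u\ge\frac1{96}$, and each summand is at most $\frac1{16}$. So $v$ can choose $J_v\subseteq N^-(v)$ such that $s_v=\sum_{u\in J_v}p_u$ lies in $[\frac1{96},\frac18]$. Let $Y_v=\sum_{u\in J_v}X_u$. To each good $v$ we associate the terms
\[
f_v=d_v\Bigl(1-Y_v+\binom{Y_v}{2}\Bigr)
\qquad\text{and}\qquad
f_{vuw}=d_vX_uX_w\quad(u\in J_v,\ w\in N^+(u)).
\]
Their sites are $\{v\}\cup J_v$ and $\{v,u,w\}$ respectively, and all distance bounds are $2$. They are quadratic, and they are nonnegative because $f_v=d_v(Y_v-1)(Y_v-2)/2$. Over the terms of $v$, the sum of the $\E\bar f$ is at most $d_v(s_v^2/2+s_v/16)\le d_vs_v/8$. Hence the sum of the $\E f+\E\bar f$ is at most $d_v(1-\frac34s_v)\le(1-\frac1{128})d_v$.

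Let $D$ be the sum of $d_v$ over the good nodes. We apply Corollary~\ref{cor:round} with $\eps=1$, ending at time $t_1$. The terms alive at that time have total value at most $(1-\frac1{128})D$.

\emph{Decisions.} In round $t_1+1$ the nodes of $U$ exchange their labels. A node $u$ with $X_u=1$ joins $I$, unless it hears the label $1$ from a node of $N^+(u)$. In round $t_1+2$ the new members of $I$ announce themselves. An undecided node that hears such an announcement, or that misses a message on one of its links in this round, decides to stay out of $I$.

The second property in the theorem is clear. For the first, consider a reliable link. Its ends cannot join in the same iteration, because the smaller one hears the label of the larger one. They cannot join in different iterations, because the later one hears the announcement of the earlier one.

\emph{Progress.} Let $v$ be a good node that stays undecided. It accepted a message on each of its links in round $t_1+2$, so these links are in $G_{t_1}$. If $Y_v=0$, then $f_v$ is alive and has value $d_v$. Otherwise some $u\in J_v$ has label $1$. It did not join $I$, since $v$ would have heard it. So $u$ heard the label $1$ from some $w\in N^+(u)$ in round $t_1+1$. Then $uw\in G_{t_1}$, and $f_{vuw}$ is alive and has value $d_v$.

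It follows that the sum of $d_v$ over the good nodes that decide is at least $D/128$. Let $F'$ be the set that replaces $F$ in the next iteration. We obtain $|F'|\le|F|-D/256$. Moreover, for every link of $F'$, the smaller end is in the set $N^-$ of the larger end. Therefore
\[
|F'|\le D+\frac13\sum_vd_v\le D+\frac23|F|.
\]
Whether or not $D\ge|F|/6$, we get $|F'|\le(1-\frac1{1536})|F|$. After $O(\log n)$ iterations $F$ is empty, and in the next iteration all undecided nodes join $I$.
\end{proof}

\begin{corollary}\label{cor:matching}
In $O(\log\Delta\log^2n)$ rounds, every node can deterministically choose to point to one neighbor or to none, so that the following holds for every reliable link $vw$. The node $v$ points to $w$ if and only if $w$ points to $v$, and at least one of $v,w$ points to a neighbor.
\end{corollary}

\begin{proof}
We run Theorem~\ref{thm:mis} on the line graph of $G$. Each link is simulated by its end with the larger identifier, which asks the other end for its list of neighbors. If the list does not arrive, the link is simulated as a node all of whose messages are lost. Messages between two links pass through their common end, so one simulated round takes two rounds.

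Let $t$ be the final time and $I$ the resulting set of links. No message is lost between two links of $G_t$. Hence the links of $I$ that are in $G_t$ form a matching. Also, every link has an end that is incident with a link of $I$ or with a link outside $G_t$.

In round $t+1$, the simulating ends announce which links are in $I$. The links on which $v$ accepts a message in this round are in $G_t$, so at most one of them is in $I$. If there is one, $v$ points along it. Otherwise $v$ points along a link on which it missed the message, if there is such a link. Pointers along reliable links are then mutual. A node that points nowhere has all its links in $G_t$ and none in $I$, so two such nodes cannot be adjacent.
\end{proof}

\section{The Local Lemma}\label{sec:lll}

The terms of the previous section had degree two, and each variable had a single holder. For the local lemma we need terms of logarithmic degree. A variable must also remain usable when some of the nodes that depend on it are cut off.

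\subsection{Dependency condition}

We are given independent fair bits with values in $\{-1,1\}$ and with global names. Each node $v$ \emph{uses} at most $k$ of them, and knows an event $B_v$ that is determined by these bits and has probability at most $p$. In the \emph{dependency graph} $\Gamma$, two nodes are adjacent if they use a common bit. We assume that $\Gamma$ has maximum degree at most $d$, that $k,d\ge1$ are known, and that
\begin{equation}\label{eq:criterion}
1200\,p\,(d+1)^5\le1 .
\end{equation}

\begin{definition}\label{def:solution}
In a \emph{solution}, every node $v$ assigns values to the bits it uses so that $B_v$ does not hold, and the two ends of every reliable link assign the same values to their common bits.
\end{definition}

When $G=\Gamma$ and no message is lost, this is the usual distributed local lemma. Observe that no node is excused from avoiding its event. Links of $G$ that are not in $\Gamma$ play no role. They are recognized in one round and then ignored, so we assume $G\subseteq\Gamma$.

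Let $V_i$ be the set of nodes that use bit $i$. It is a clique of $\Gamma$, so $|V_i|\le d+1$. For $v\in V_i$, the \emph{class} of $(v,i)$ at time $t$ is the node set of the component of $v$ in $G_t[V_i]$. Classes can only split as time passes. We use the parameters
\begin{gather*}
s=\lceil\log_2n\rceil+1,\qquad m=s(d+1)^2,\qquad D=m+2d,\qquad\gamma=\frac1{\ee^2(d+1)},\\
\eta=\frac1{3sk^2(d+1)},\qquad\theta=\Bigl(\frac{1+\eta}{1-\eta}\Bigr)^{sk},\qquad\Lambda=m(M+2kd)+1,
\end{gather*}
where $M$ is the least odd integer with $M\ge(k/\eta)^2$. Since $\eta\le\frac12$, we have $\frac{1+\eta}{1-\eta}\le\ee^{3\eta}$, and so $\theta^{k(d+1)}\le\ee$.

\paragraph*{Revealing a bit slowly.}
We generate each bit as the majority of $M$ signs. A \emph{state} is a word $\omega$ of at most $M$ signs, and it is \emph{finished} if it has length $M$. Let $\psi(w)=\min(1,\ee^{\eta w})$. For $a\in\{-1,1\}$, we set $\pi_\omega(a)=\E\,\psi(aW)$, where $W$ is the sum of the $M$ signs when $\omega$ is completed at random. Each node $v$ keeps its own state $\omega_{v,i}$ for each bit $i$ that it uses. Initially these states are empty. The \emph{risk} of $v$ is
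\[
\rho_v=\sum_{x\in B_v}\ \prod_{i}\pi_{\omega_{v,i}}(x_i),
\]
where $x$ runs over the assignments to the bits of $v$ for which $B_v$ holds.

\begin{lemma}\label{lem:risk}
\begin{enumerate}
\item[(a)] If $\omega$ is unfinished and $\sigma$ is a sign, then $\pi_{\omega\sigma}(a)=(1+\delta_\omega(a)\sigma)\,\pi_\omega(a)$, where $|\delta_\omega(a)|\le\eta$.
\item[(b)] If the states of $v$ are completed independently at random, then $B_v$ has probability at most $\rho_v$.
\item[(c)] Initially, $\rho_v\le\ee p<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\pi_\omega(a)$ is the average of the two numbers $\pi_{\omega\sigma}(a)$. Their ratio is at most $\ee^{2\eta}$, because $\ln\psi$ is $\eta$-Lipschitz. Thus $|\delta_\omega(a)|\le\tanh\eta\le\eta$, which is (a). Part (b) follows from $\psi(w)\ge\ind{w>0}$. For the empty state, $W$ is odd and symmetric, and takes each value with probability at most $1/\sqrt M$. Hence
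\[
\pi_\emptyset(a)\le\frac12+\frac1{\sqrt M}\sum_{j\ge0}\ee^{-\eta(2j+1)}\le\frac12+\frac1{2\eta\sqrt M}\le\frac12\Bigl(1+\frac1k\Bigr).
\]
This gives $\rho_v\le\ee p$, and $\ee p<\gamma$ by~\eqref{eq:criterion}.
\end{proof}

\subsection{Solving the local lemma under failures}

The algorithm extends the states one sign at a time, and holds back the bits of any node whose risk has reached $\gamma$. The signs are chosen so that such nodes do not cluster. The terms used for this choice are defined just after the algorithm.

\begin{algorithm}{Local lemma algorithm}
\begin{enumerate}
\item Repeat the following \emph{step} $\Lambda$ times.
\begin{enumerate}
\item \emph{Inspection.} Run a phase of radius $d$. For each bit $i$ of $v$, let $K_{v,i}$ be the component of $v$ in its picture restricted to $V_i$. The \emph{leader} $\lambda_{v,i}$ is the node of $K_{v,i}$ with the smallest identifier. The pair $(v,i)$ is \emph{active} if $\omega_{v,i}$ is unfinished and all nodes of $K_{v,i}$ have risk less than $\gamma$.
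\item \emph{Selection.} Apply Theorem~\ref{thm:sign}, with the active pairs as variables. Each active pair $(v,i)$ appends its sign to $\omega_{v,i}$.
\item \emph{Agreement.} For each bit $i$, the nodes of $V_i$ flood their states for $i$ among themselves for $d+1$ rounds. Each adopts the state that comes from the smallest identifier.
\end{enumerate}
\item Run one more inspection. Call a node \emph{pending} if it has an unfinished state.
\item The pending nodes flood their events and states among themselves for $m$ rounds. Each of them takes one completion for every distinct pair (bit, state) that it now knows, so as to avoid all the events it knows. It uses the first such choice in a fixed order.
\item Every node outputs the majority of each of its completed states.
\end{enumerate}
\end{algorithm}

\paragraph*{Quiet steps.}
By Lemma~\ref{lem:flood} and induction, all members of a class have the same state at the start of each step. During a step, each $\omega_{v,i}$ either stays the same or is extended by one sign. By Lemma~\ref{lem:see}, the set $K_{v,i}$ contains the class of $(v,i)$ at the end of the inspection, and is contained in its class at the start. In particular, it can only shrink from one inspection to the next. Let $c_v=\sum_i|K_{v,i}|\le k(d+1)$.

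Step $j$ is \emph{quiet} for $v$ if $c_v$ is the same in inspections $j$ and $j+1$. At most $kd$ steps are not quiet for $v$. If step $j$ is quiet for $v$, then
\begin{equation}\label{eq:quiet}
\begin{gathered}
\text{the class of each $(v,i)$ equals $K_{v,i}$ from the end of inspection $j$}\\
\text{to the start of inspection $j+1$.}
\end{gathered}
\end{equation}
So in a quiet step $v$ adopts the states of its leaders.

\paragraph*{Patterns.}
A \emph{lazy walk} in $\Gamma$ is a sequence of nodes in which consecutive nodes are equal or adjacent. A \emph{pattern} $T$ is a rooted plane tree with $s$ vertices and the following labels. The vertices are labeled by nodes $y_1,\dots,y_s$, called \emph{marks}, which are distinct and pairwise nonadjacent in $\Gamma$. Each edge is labeled by a lazy walk of length four between the marks at its ends. There are at most $n(4(d+1)^4)^s$ patterns.

Let $\mathcal P_j$ be the set of patterns whose nodes are pairwise within distance $D$ in $G_t$, where $t$ is the end of inspection $j$. These sets decrease with $j$. With the values at that time, we define
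\[
\phi_T=\prod_{l=1}^s\theta^{c_{y_l}}\rho_{y_l}
\qquad\text{and}\qquad
\Phi_j=\sum_{T\in\mathcal P_j}\phi_T .
\]
The factors $\theta^{c_v}$ pay in advance for the steps in which a class splits and we lose control of its state.

In the selection of step $j$, there is one term for each pattern $T$. Its sites are the nodes of $T$ and the leaders of its marks. The distance bound is $D$ between two nodes of $T$, and $D+2d$ for the other pairs of sites. Its variables are those pairs $(\lambda_{y_l,i},i)$ that are active. Let $g_T(\sigma)$ be the value that $\phi_T$ would take if the sign of each such pair were appended to $\omega_{y_l,i}$. This makes sense because a node and its leader have the same state.

The marks use disjoint sets of bits. So by Lemma~\ref{lem:risk}(a), $g_T$ is a nonnegative combination of products of at most $sk$ factors $1+\delta\sigma$, in distinct variables and with $|\delta|\le\eta$. It is multilinear, with $g_T(0)=\phi_T$, and on the cube it is at least
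\[
\mu_T=(1-\eta)^{sk}\phi_T .
\]
The polynomial that we give to Theorem~\ref{thm:sign} is $g_T-\mu_T\ge0$. These terms form a local family. Since $sk\eta\le\frac13$, they satisfy
\begin{equation}\label{eq:h}
h_T\le\tfrac12(sk\eta)^2(1+\eta)^{sk}\phi_T\le\tfrac18\phi_T .
\end{equation}
A variable $(v,i)$ is named by the identifier of $v$ and the rank of $i$ among its bits, so $\log_2N=O(\log n+\log k)$. We take $C=\lceil\Lambda/s+\log_2N\rceil$.

\begin{lemma}\label{lem:potential}
We have $\Phi_j<\gamma^s$ for all $j$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the sets of terms alive at the start and at the end of the selection in step $j$. Then $A'\subseteq A\subseteq\mathcal P_j$. Take $T\in\mathcal P_{j+1}$, and let $\phi'_T$ be its value in $\Phi_{j+1}$.

Suppose that step $j$ is quiet for all marks of $T$. By~\eqref{eq:quiet}, each leader stays within distance $d$ of its mark, so $T\in A'$. Moreover $\phi'_T=g_T(\sigma)$. Suppose instead that the step is not quiet for some mark. Then one of the exponents $c_{y_l}$ drops, none increases, and each state gains at most one sign. Hence $\phi'_T\le\theta^{-1}(1+\eta)^{sk}\phi_T=\mu_T$. With Theorem~\ref{thm:sign} and~\eqref{eq:h}, we obtain
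\begin{align*}
\Phi_{j+1}&\le\sum_{T\in\mathcal P_j}\mu_T+\sum_{T\in A'}\bigl(g_T(\sigma)-\mu_T\bigr)\\
&\le\sum_{T\in\mathcal P_j}\mu_T+\sum_{T\in A}\Bigl(\phi_T-\mu_T+\frac{\phi_T}{C}\Bigr)
\le\Bigl(1+\frac1C\Bigr)\Phi_j .
\end{align*}
Thus $\Phi_j\le\ee^{\Lambda/C}\Phi_1\le\ee^s\Phi_1$. Initially each factor $\theta^{c_v}\rho_v$ is at most $\ee^2p$, so
\[
\frac{\Phi_j}{\gamma^s}\le n\bigl(4\ee^5p(d+1)^5\bigr)^s\le n2^{-s}<1 .
\]
Here we used~\eqref{eq:criterion} and $8\ee^5<1200$.
\end{proof}

\begin{lemma}\label{lem:shatter}
Let $t$ be the end of the last inspection. At that time every node has risk at most $\ee\gamma$, and every component of the subgraph of $G_t$ induced by the pending nodes has fewer than $m$ nodes.
\end{lemma}

\begin{proof}
A step multiplies $\rho_v$ by at most $(1+\eta)^k$. Suppose that a step is quiet for $v$ and starts with $\rho_v\ge\gamma$. By~\eqref{eq:quiet}, each leader $x=\lambda_{v,i}$ has $v\in K_{x,i}$. So $(x,i)$ is not active, and $\rho_v$ does not change. Counting from the last step that starts with $\rho_v<\gamma$, the final risk is at most $\gamma(1+\eta)^{k(kd+1)}\le\ee\gamma$.

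Now suppose that $X$ is a set of $m$ pending nodes that is connected in $G_t$. For each $v\in X$, fix a bit $i_v$ whose state at $v$ is unfinished. This state grew in fewer than $M$ steps. By the choice of $\Lambda$, there is a step $j\ge2$ such that, for every $v\in X$, the state $\omega_{v,i_v}$ does not grow in step $j$, and steps $j-1$ and $j$ are both quiet for $v$.

By~\eqref{eq:quiet}, the class of $(v,i_v)$ does not change during inspection $j$. So the leader of $(v,i_v)$ computes the same set $K_{v,i_v}$ as $v$ does. Its state is unfinished, and it does not extend it. Hence this class contains a node $y_v$ of risk at least $\gamma$. The node $y_v$ is equal or adjacent to $v$ in $\Gamma$. At the end of inspection $j$, it is joined to $v$ by an intact path of length at most $d$. At that time, the nodes $v$ and $y_v$, for $v\in X$, are therefore pairwise within distance $D$.

We build a pattern from these nodes. Take any $y_v$ as the root. Suppose that fewer than $s$ marks have been chosen, and call $v\in X$ \emph{covered} if $y_v$ is equal or adjacent in $\Gamma$ to a mark. A covered node is within distance two of a mark in $\Gamma$. So there are at most $(s-1)(d+1)^2<m$ covered nodes, and there is at least one. Since $X$ is connected and $G\subseteq\Gamma$, some covered $v$ is adjacent in $\Gamma$ to some uncovered $v'\in X$. Let $y$ be a mark equal or adjacent to $y_v$. We add the mark $y_{v'}$ as a child of $y$, with the lazy walk $y,y_v,v,v',y_{v'}$.

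We end with a pattern $T\in\mathcal P_j$ whose marks all have risk at least $\gamma$. Then $\Phi_j\ge\phi_T\ge\gamma^s$, contrary to Lemma~\ref{lem:potential}.
\end{proof}

\begin{theorem}\label{thm:lll}
Under condition~\eqref{eq:criterion}, the local lemma algorithm computes a solution deterministically in $O(k^{12}d^{10}\log^6n)$ rounds, whatever messages are lost.
\end{theorem}

\begin{proof}
Consider the events that a pending node knows after the last flooding. Complete each distinct pair (bit, state) independently at random. By Lemmas~\ref{lem:risk}(b) and~\ref{lem:shatter}, each event has probability at most $\ee\gamma=1/(\ee(d+1))$. It shares variables with at most $d$ others. By Theorem~\ref{thm:classical}, the required choice exists, and the node avoids its own event. For a node that is not pending, the probability of its event is $0$ or $1$, and is at most $\ee\gamma<1$. So it avoids its event too.

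Let $vw$ be a reliable link and $i$ a common bit. The two nodes are in the same class, so they have the same state for $i$. If this state is finished, they output the same value. Otherwise both are pending. By Lemmas~\ref{lem:flood} and~\ref{lem:shatter} they know the same events and states, and so they choose the same completions.

Finally, $M=O(s^2k^6d^2)$, $\Lambda=O(s^3k^6d^4)$ and $C=O(s^2k^6d^4)$. The terms have radius $O(sd^2)$. The total number of rounds is $O(\Lambda\cdot C\cdot sd^2)=O(k^{12}d^{10}s^6)$.
\end{proof}

\section{Locally Checkable Labelings under Crash Failures}\label{sec:lcl}

We now combine Theorem~\ref{thm:lll} with the reduction of Chang and Pettie~\cite{CP} and with consistent neighborhoods. We need the latter only for a constant radius, where they are cheap. As in~\cite{CP}, a randomized algorithm uses private random bits and no identifiers. Given $n$, it must succeed with probability at least $1-1/n$ on every instance with at most $n$ nodes.

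\begin{theorem}\label{thm:lcl}
Let $\Pi$ be an LCL defined on all graphs of maximum degree at most $\Delta$. If $\Pi$ has a fault-free randomized algorithm with $o(\log n)$ rounds, then it has a deterministic crash-tolerant algorithm with $O(\log^6n)$ rounds.
\end{theorem}

\begin{proof}
Let $\ell$ be the checking radius and $t(n)=o(\log n)$ the running time. Choose a constant $n_0$ such that, with $R=t(n_0)+\ell+2$ and $d=\Delta^{2R+1}$,
\[
2400\,(d+1)^5\le n_0 .
\]
Let $\mathcal A$ be the randomized algorithm with parameter $n_0$. It has finitely many possible inputs, and measurable functions of random bits can be approximated in probability by functions of finitely many bits. So we may assume that each node uses a constant number $b$ of bits, and that $\mathcal A$ fails with probability at most $2/n_0$.

The nodes first compute the views $H_v$ of Theorem~\ref{thm:cn}. A view has at most $\Delta^{R+1}\le n_0$ nodes, so it is a valid input for $\mathcal A$. Ports are numbered in the order of the identifiers. We introduce $b$ bits for each node of $G$, and let $v$ use the bits of all nodes of $H_v$. Let $B_v$ be the event that $\mathcal A$, run on $H_v$ with these bits, violates the constraint at $v$. A node that has already crashed gets no bits and the empty event.

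Each event has probability at most $p=2/n_0$. Two nodes with a common bit are within distance $2R$ in $G$, so $\Gamma$ has maximum degree at most $d$. Condition~\eqref{eq:criterion} holds, and $k$ and $d$ are constants. We apply Theorem~\ref{thm:lll}. Each node $y$ then runs $\mathcal A$ on $H_y$ with its own values of the bits, and outputs the label that it receives in this run.

Let $v$ be a node with no crash within distance $\ell$. By Theorem~\ref{thm:cn}, $H_v$ contains the whole induced radius-$\ell$ neighborhood of $v$. Let $y$ be a node of this neighborhood, and take a shortest path from $v$ to $y$. The views of all nodes on this path have the same ball of radius $t(n_0)+2$ around $y$. So all these nodes use the bits of this ball. The links of the path are reliable, so they give these bits the same values. Hence the output of $y$ is its label in the run of $\mathcal A$ on $H_v$ with the values of $v$. Since $B_v$ does not hold, the constraint at $v$ is satisfied.
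\end{proof}

For example, for fixed $\Delta\ge3$, coloring with $\Delta$ colors (the nodes of a $(\Delta+1)$-clique being exempt) has randomized complexity $O((\log\log n)^2)$~\cite{GHKM}. It therefore has a deterministic crash-tolerant algorithm with $O(\log^6n)$ rounds.

The hypothesis of Theorem~\ref{thm:lcl} cannot be relaxed to $O(\log n)$. Indeed, Theorem~4(ii) of~\cite{GKLP} gives an LCL on all graphs of degree at most five with fault-free deterministic complexity $\Theta(\log n)$ and deterministic crash-tolerant complexity $\Theta(n)$. Its randomized fault-free complexity is $O(\log n)$, because the nodes can draw identifiers at random.

\appendix
\section{Relation between our failure model and Byzantine faults}\label{sec:byz}

A Byzantine node may send arbitrary messages. Say that an MIS algorithm \emph{contains} such nodes within radius $\ell\ge1$ if all correct nodes produce an output, and the MIS constraint holds at every node that has no Byzantine node within distance $\ell$. Theorem~\ref{thm:mis} has no analog in this model. The reason is that Byzantine nodes can imitate an arbitrarily large network, so the bound $n$ becomes useless. The proof uses the technique of lying about $n$ from~\cite{CKP}.

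\begin{proposition}
For fixed $\ell\ge1$, a deterministic MIS algorithm that contains Byzantine nodes within radius $\ell$ needs $\Omega(n^{1/(4\ell+4)})$ rounds, even with identifiers in $\{1,\dots,n\}$.
\end{proposition}

\begin{proof}
Let the algorithm take $t$ rounds, and let $\Delta=\lfloor cn^{1/(4\ell+4)}\rfloor$ for a small constant $c>0$. Take any graph $G'$ with $n'=2^{\Delta^2}$ nodes and maximum degree at most $\Delta$, without faults. Linial's algorithm~\cite{Linial} colors a graph of maximum degree $\Delta'$ with $O(\Delta'^2)$ colors in $O(\log^*n')$ rounds. Applied to the power $2\ell+2$ of $G'$, it uses $O(\Delta^{4\ell+4})$ colors, which is at most $n$. We run the given algorithm on $G'$ with parameter $n$, using these colors as identifiers.

Fix a node $v$. The ball of radius $\ell+1$ around $v$ has distinct identifiers, so it is a legal instance with at most $n$ nodes. Declare the nodes at distance exactly $\ell+1$ Byzantine, and let them repeat the messages they send in the run on $G'$. The nodes within distance $\ell$ of $v$ cannot distinguish the two runs. So the MIS constraint holds at $v$.

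We have thus computed an MIS of $G'$ in $t+O(\log^*n')$ rounds. By~\cite{BBHORS}, a deterministic algorithm needs $\Omega(\min\{\Delta,\log n'/\log\log n'\})=\Omega(\Delta)$ rounds for this. Since $\log^*n'=O(\log^*\Delta)$, we get $t=\Omega(\Delta)$.
\end{proof}

\end{document}
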